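\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\EW}{\mathsf{EW}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Sen}{\mathsf{Sen}}
\newcommand{\HArec}{\mathsf{HA}_{\mathrm{rec}}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\Kl}{\mathfrak{K}}
\newcommand{\A}{\mathbb{A}}
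\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\down}{{\downarrow}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}

\title{A universal topos for realizability and forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Triposes give a common description of forcing and of the many variants of realizability, and each of them produces a topos of its own. Maschio and Trotta recently added to this family a topos $\EW$ whose truth values are Bauer's extended Weihrauch degrees, and they found the Kleene--Vesley topos among its subtoposes. We determine all the subtoposes of $\EW$, and we find that $\EW$ is universal. Its subtoposes are exactly the toposes of those triposes over $\Set$ which have a base of cardinality at most $2^{\cont}$ and whose realizers can be enumerated internally. Equivalently, they are the localic toposes over the effective topos with a base of that size. Every other tripos within the same cardinal bound yields a filter quotient of a subtopos of $\EW$. In the Boolean case the subtopos is determined by a single extended Weihrauch degree. Finally, we prove that the arithmetical sentences true in all subtoposes of $\EW$, or in the toposes of all triposes over $\Set$, are exactly the theorems of Heyting arithmetic with the recursive $\omega$-rule.
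\end{abstract}

\tableofcontents

\section{Introduction}

One of the achievements of categorical logic is to have shown that forcing and realizability are two cases of one construction, which turns a \emph{tripos} into a topos \cite{HJP,Pitts}. Besides the toposes of sheaves on locales, it produces the effective topos \cite{Hyland}, the realizability toposes of all partial combinatory algebras \cite{vO}, and toposes for modified \cite{vOmod}, Herbrand \cite{vdB} and classical \cite{Streicher} realizability. Recently, Maschio and Trotta \cite{MT} used it to build a topos $\EW$ whose truth values are the extended Weihrauch degrees of Bauer \cite{Bauer}. They proved that the Kleene--Vesley topos is a subtopos of $\EW$, that is, the category of sheaves for a Lawvere--Tierney topology. They left the study of the logic and of the categorical properties of $\EW$ for the future.

The subtoposes of a topos are the worlds that can be reached from it by changing the notion of truth, and in realizability they have a long history. Hyland \cite{Hyland} embedded the Turing degrees into the topologies on the effective topos. Lee and van Oosten \cite{LvO} and Kihara \cite{Kihara1,Kihara2} described these topologies, and those on the Kleene--Vesley topos, as generalized oracles; see \cite{ASM,KKKN} for recent developments. A second line of research looks for a common form for all triposes. It includes the work of Hofstra \cite{Hofstra}, of van Oosten and Zou \cite{vOZ}, and of Miquel \cite{Miquel1,Miquel2}, who proved that every tripos over $\Set$ comes from an implicative algebra. In these representation theorems a new algebra of realizers is made for each tripos.

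The aim of this work is to show that the two lines meet in $\EW$. \emph{Up to a filter quotient, the topos of every tripos over $\Set$ with a base of cardinality at most $2^{\cont}$ is a subtopos of this one topos.} Here $\cont$ is the cardinality of the continuum, so the bound covers the usual instances of all the examples above. Thus Weihrauch reducibility, whose only realizers are Turing functionals on Baire space, plays for realizability and forcing the role that $C[0,1]$ plays for separable Banach spaces.

More precisely, we first show that every tripos over $\Set$ can run all partial computable functions uniformly (Lemma~\ref{lem:comp}). We then single out the \emph{enumerable} triposes, those whose realizers can be listed from the inside. Every tripos is a filter quotient of an enumerable one whose base is no larger (Proposition~\ref{prop:filter}).

The central step is to embed an enumerable tripos into the extended Weihrauch tripos (Theorem~\ref{thm:embedding}). To each basic predicate we attach a problem with a trivial input and a dense set of solutions. These sets are chosen so that, when a finite meet of such problems is reduced to one of them, the program of the reduction reveals which member of the meet it uses. The embedding needs nothing else about the realizers of the given tripos. This is where Weihrauch reducibility matters: the Kleene--Vesley tripos does not even contain the realizability tripos of the closed $\lambda$-terms (Proposition~\ref{prop:KV}).

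The hypotheses of the embedding theorem are also necessary. We therefore obtain a complete description of the subtoposes of $\EW$ (Theorem~\ref{thm:main}). The Boolean ones, which include the toposes of all forcing notions of size at most $2^{\cont}$, are each given by a single extended Weihrauch degree (Corollary~\ref{cor:boolean}).

Finally, we turn to logic. An arithmetical sentence holds in every subtopos of $\EW$ if and only if it holds in the topos of every tripos over $\Set$, if and only if it has a recursive $\omega$-proof in Heyting arithmetic (Theorem~\ref{thm:omega}). Our metatheory is ZFC.

\section{Preliminaries}

\subsection{Triposes}

We refer to \cite{HJP,Pitts,vO} for the general theory. Unless stated otherwise, the base category of a tripos is $\Set$.

\begin{definition}[tripos]
A \textbf{tripos} is a functor $P$ from $\Set^{\mathrm{op}}$ to Heyting algebras such that:
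\begin{enumerate}
\item every reindexing map $P_u$ has adjoints $\exists_u\dashv P_u\dashv\forall_u$, which satisfy the Beck--Chevalley condition for all pullbacks;
\item there is a \textbf{generic predicate} $\sigma\in P(\Sigma)$: every $\varphi\in P(X)$ equals $P_a(\sigma)$ for some $a\colon X\to\Sigma$.
\end{enumerate}
\end{definition}

\noindent\textbf{Notation.} We write $\varphi(u(y))$ for $P_u(\varphi)$. The phrase ``$\varphi(x)\vdash\psi(x)$ for $x\in X$'' means $\varphi\le\psi$ in $P(X)$. Thus entailments and equations with free variables are always \emph{uniform} in those variables. A predicate $\varphi\in P(X)$ is \textbf{true on} $T\subseteq X$ if its restriction to $T$ is $\top$. Given sets $Y_x$, we write $\exists_{y\in Y_x}$ and $\forall_{y\in Y_x}$ for the quantifiers along the projection $\{(x,y)\mid y\in Y_x\}\to X$.

A quantifier may be instantiated by an arbitrary function of the variables in the context. Since surjections split, quantifying $\varphi(u(y))$ over $y$ is the same as quantifying $\varphi$ over the image of $u$. For the same reason, if $\varphi(u(y))$ is true then $\varphi$ is true on the image of $u$.

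By genericity we can fix elements $\top,\bot\in\Sigma$, operations $\wedge,\vee,\to\colon\Sigma^2\to\Sigma$ and operations $\bigwedge,\bigvee\colon\wp(\Sigma)\to\Sigma$ which represent the logic of $P$. For example,
\[
\sigma(a\to a')=\sigma(a)\to\sigma(a')\ \text{ in }P(\Sigma^2),\qquad
\sigma(\textstyle\bigwedge Z)=\forall_{z\in Z}\,\sigma(z)\ \text{ in }P(\wp(\Sigma)).
\]

\begin{definition}[base and weight]
A predicate $\beta\in P(B)$ is a \textbf{base} of $P$ if for every $\varphi\in P(X)$ there are sets $B_x\subseteq B$ such that $\varphi(x)=\exists_{b\in B_x}\beta(b)$ in $P(X)$. The \textbf{weight} of $P$ is the least cardinality of such a $B$.
\end{definition}

By the Beck--Chevalley condition it is enough to check the definition for $\varphi=\sigma$.

\begin{example}[\cite{HJP}]
A frame $H$ gives the \emph{localic} tripos $X\mapsto H^X$. A subset of $H$ which generates it under joins gives a base.
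\end{example}

\begin{example}[\cite{vO}]
Let $\A$ be a partial combinatory algebra (PCA) and $\A'$ an elementary sub-PCA. The \emph{relative realizability} tripos has as predicates the functions $X\to\wp(\A)$. One has $\varphi\le\psi$ when a single element of $\A'$ maps each $\varphi(x)$ into $\psi(x)$. Existential quantifiers are unions, so $a\mapsto\{a\}$ is a base and the weight is at most $|\A|$. We write $\Kl$ for the tripos of Kleene's first model $\mathcal K_1$. The \emph{Kleene--Vesley} tripos is that of Kleene's second model $\mathcal K_2=\N^\N$ with the sub-PCA $\mathcal K_2^{rec}$ of computable sequences.
\end{example}

\begin{example}\label{ex:weights}
A generic predicate is always a base. Hence the modified realizability tripos \cite{vOmod} and the Herbrand tripos \cite{vdB} have weight at most $\cont$. The classical realizability tripos \cite{Streicher} of a Krivine structure with at most $\cont$ stacks has weight at most $2^{\cont}$.
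\end{example}

\subsection{Subtoposes and filter quotients}

We write $\TT_P$ for the topos of a tripos $P$, and $\Delta_P$ for its constant objects functor. Thus $\TT_{\Kl}$ is the effective topos $\Eff$, and in this case $\Delta_P$ is written $\nabla$.

\begin{definition}[subtripos]
A \textbf{geometric morphism} of triposes $P\to Q$ consists of monotone maps $L\colon Q(X)\to P(X)$ and $R\colon P(X)\to Q(X)$, natural in $X$, such that $L\dashv R$ and $L$ preserves finite meets. If every $L$ is surjective, equivalently $LR=\id$, we call $P$ a \textbf{subtripos} of $Q$.
\end{definition}

Note that $L$ commutes with existential quantifiers, because $R$ is natural. We shall use the following standard results; see \cite{HJP,Pitts} and \cite[Ch.~2]{vO}.

\begin{theorem}\label{thm:standard}\leavevmode
\begin{enumerate}
\item For a tripos $P$ over any category with finite limits, $\Delta_P$ preserves finite limits, $\Sub(\Delta_PX)\cong P(X)$ naturally in $X$, and every object of $\TT_P$ is a subquotient of some $\Delta_PX$.
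\item Let $\Delta\colon\Set\to\mathcal E$ be a functor into a topos which preserves finite limits. If every object of $\mathcal E$ is a subquotient of some $\Delta X$, then $\mathcal E\simeq\TT_{\Sub(\Delta-)}$.
\item A geometric morphism $P\to Q$ induces a geometric morphism $\gamma\colon\TT_P\to\TT_Q$ with $\gamma^*\Delta_Q\cong\Delta_P$. If $P$ is a subtripos, then $\gamma$ is an embedding, and its closure operator on $\Sub(\Delta_QX)$ is $RL$. Every subtopos of $\TT_Q$ arises in this way.
\end{enumerate}
\end{theorem}

\begin{definition}[filter quotient]
Let $F\subseteq P(1)$ be a filter. The \textbf{filter quotient} $P/F$ is the tripos with the predicates of $P$, in which $\varphi\le\psi$ holds when $d\wedge\varphi\le\psi$ in $P$ for some $d\in F$.
\end{definition}

The quotient map preserves the connectives, the quantifiers and the generic predicate. Each of the finitely many conditions that define an object or an arrow of $\TT_{P/F}$ holds in $P$ under some $d\in F$. Hence $\TT_{P/F}$ is the filter quotient of the topos $\TT_P$ by $F$, and the functor $\TT_P\to\TT_{P/F}$ is logical \cite[V.9]{MM}.

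\subsection{The extended Weihrauch tripos}

Let $\A'$ be an elementary sub-PCA of $\A$. We write $\pair{a,a'}$ for pairing, $\mathsf p_1,\mathsf p_2$ for the projections and $\num n$ for the numerals. For $S,S'\subseteq\A$ we put
\[
S\otimes S'=\{\pair{a,a'}\mid a\in S,\ a'\in S'\},\qquad
S\oplus S'=(\{\num0\}\otimes S)\cup(\{\num1\}\otimes S').
\]
Tuples of natural numbers are coded by $[n_1,\dots,n_r]$.

An \textbf{instance} is a pair $(p,S)\in\A\times\wp(\A)$, to be read as an input with a set of solutions. An extended Weihrauch predicate $\A\to\wp\wp(\A)$ in the sense of \cite{Bauer} is the same as a set of instances.

\begin{definition}[extended Weihrauch tripos]
Let $f$ and $g$ assign a set of instances to each $x\in X$. We put $f\le g$ if there are $\ell_1,\ell_2\in\A'$ with the following property. For all $x\in X$ and $(p,S)\in f(x)$ there is an instance $(\ell_1\cdot p,T)\in g(x)$ such that $\ell_2\cdot\pair{p,q}\in S$ for every $q\in T$. We write $\W[\A,\A'](X)$ for the resulting poset. Reindexing is precomposition.
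\end{definition}

The topos $\EW[\A,\A']$ of \cite{MT} is that of a tripos over partitioned assemblies. The poset $\W[\A,\A'](X)$ is the fibre of that tripos over the set $X$ with a constant realizer. The functor which equips a set with a constant realizer preserves finite limits, and the identity of $\wp(\A\times\wp(\A))$ is a generic predicate. So $\W[\A,\A']$ is a tripos over $\Set$. Every partitioned assembly has a monomorphism into its underlying set with a constant realizer. Therefore Theorem~\ref{thm:standard}(1) and (2) give
\[
\EW[\A,\A']\simeq\TT_{\W[\A,\A']}.
\]
We only need the following part of the structure, which is immediate from the definition:
\begin{gather*}
\top=\{(\num0,\emptyset)\},\qquad (\exists_uf)(y)=\bigcup_{u(x)=y}f(x),\\
(f\wedge g)(x)=\{(\pair{p,p'},S\oplus S')\mid(p,S)\in f(x),\ (p',S')\in g(x)\}.
\end{gather*}
We write simply $\W$ and $\EW$ when $(\A,\A')=(\mathcal K_2,\mathcal K_2^{rec})$. Then $\W(1)$ is the poset of extended Weihrauch degrees.

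\section{Computations in a tripos}

\subsection{Natural numbers}

A tripos comes without realizers, but it can still compute. The first lemma is a tripos version of Krivine's realization of well-founded induction by a fixed point combinator \cite{Krivine}.

\begin{lemma}\label{lem:wf}
Let $\prec$ be a well-founded relation on $X$ and let $\varphi\in P(X)$. If $\forall_{y\prec x}\varphi(y)\vdash\varphi(x)$ for $x\in X$, then $\varphi=\top$.
\end{lemma}

\begin{proof}
The hypothesis is inherited by the transitive closure, so assume that $\prec$ is transitive. Write $\varphi(x)=\sigma(a(x))$, and define $t\colon X\to\Sigma$ by recursion:
\[
t(x)=\Bigl(\bigwedge\{t(y)\mid y\prec x\}\Bigr)\to a(x).
\]
Put $\tau(x)=\sigma(t(x))$ and $\theta(x)=\forall_{y\prec x}\tau(y)$, so that $\tau=\theta\to\varphi$. For $y\prec x$ we have $\theta(x)\vdash\tau(y)$ and, by transitivity, $\theta(x)\vdash\theta(y)$. Hence $\theta(x)\vdash\forall_{y\prec x}\varphi(y)\vdash\varphi(x)$. This says that $\tau=\top$. Then $\theta=\top$, and so $\varphi=\top$.
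\end{proof}

\begin{definition}[natural numbers]
The predicate $\Nat\in P(\N)$ is defined by
\[
\Nat(n)=\forall_{w\in\Sigma^\N}\bigl(\sigma(w_0)\wedge\forall_k(\sigma(w_k)\to\sigma(w_{k+1}))\to\sigma(w_n)\bigr).
\]
\end{definition}

Clearly $\Nat(0)$ is true and $\Nat(n)\vdash\Nat(n+1)$. Instantiating $w$ gives induction with parameters: if $\psi(x)\vdash\varphi(x,0)$ and $\psi(x)\wedge\varphi(x,k)\vdash\varphi(x,k+1)$, then $\psi(x)\wedge\Nat(n)\vdash\varphi(x,n)$. In particular, $\Nat$ is the least predicate which is true at $0$ and closed under successor.

The functor $\Delta_P$ preserves finite limits, and it preserves $\emptyset$ because $P(\emptyset)$ has one element. So the subobject of $\Delta_P\N$ given by $\Nat$ satisfies the Peano axioms, and it is the natural numbers object of $\TT_P$. In a relative realizability tripos, $\Nat$ is the predicate $n\mapsto\{\num n\}$. We abbreviate $\Nat(n_1)\wedge\dots\wedge\Nat(n_r)$ by $\Nat(\vec n)$.

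\begin{lemma}\label{lem:comp}
Let $P$ be a tripos.
\begin{enumerate}
\item If $h$ is a partial computable function, then $\Nat(\vec n)\vdash\Nat(h(\vec n))$ for $\vec n\in\dom(h)$.
\item Let $\chi\colon X\to\N$ have finite range, and let $\varphi,\psi\in P(X)$ with $\varphi(x)\vdash\Nat(\chi(x))$. If $\varphi\vdash\psi$ on each fibre of $\chi$, then $\varphi\vdash\psi$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (1) for primitive recursive $h$, by induction on its definition. The initial functions and composition are clear. If $h(\vec n,k)$ is defined by recursion on $k$, apply induction to $\Nat(k)\wedge\Nat(h(\vec n,k))$ under the hypothesis $\Nat(\vec n)$.

Next we prove (2). Composing $\chi$ with primitive recursive tests, we reduce to the case of two fibres $X_0=\chi^{-1}(0)$ and $X_1=\chi^{-1}(1)$. For a subset $Z$ with inclusion $m$, put $[Z]=\exists_m\top$. The predicate $[\{0\}]\vee[\N\setminus\{0\}]$ is true at $0$ and on the set of successors, so it follows from $\Nat$. By Beck--Chevalley, $\varphi\le[X_0]\vee[X_1]$. By Frobenius reciprocity and the hypothesis, $\varphi\wedge[X_i]\le\psi$ for $i=0,1$. Hence $\varphi\le\psi$.

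Finally, let $h$ be partial computable. By Kleene's normal form theorem $h(\vec n)=u(t(\vec n))$, where $t(\vec n)$ is the least $s$ such that $C(\vec n,s)$, and $u$ and $C$ are primitive recursive. On the set
\[
X=\{(\vec n,s)\mid\vec n\in\dom(h),\ s\le t(\vec n)\}
\]
consider the well-founded relation $(\vec n,s+1)\prec(\vec n,s)$ and the predicate
\[
\varphi(\vec n,s)=\bigl(\Nat(\vec n,s)\to\Nat(t(\vec n))\bigr).
\]
We check the hypothesis of Lemma~\ref{lem:wf}. Assume $\Nat(\vec n,s)$, and assume $\varphi$ at all predecessors. By (2) we may distinguish cases according to $C(\vec n,s)$. Where it holds, $s=t(\vec n)$. Where it fails, $(\vec n,s+1)$ is a predecessor and we have $\Nat(s+1)$. In both cases we obtain $\Nat(t(\vec n))$. So $\varphi=\top$, and it remains to put $s=0$ and to apply $u$.
\end{proof}

\subsection{Enumerable triposes}

In realizability, a predicate is true on $T$ when one realizer works for all $x\in T$. The next definition says, without mentioning realizers, that the tripos can list them.

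\begin{definition}[enumerable tripos]
A \textbf{code} for $\varphi\in P(X)$ is a sequence $(U_n)_{n\in\N}$ of subsets of $X$ such that:
\begin{enumerate}
\item $\Nat(n)\vdash\varphi(x)$ for $n\in\N$ and $x\in U_n$;
\item every subset of $X$ on which $\varphi$ is true is contained in some $U_n$.
\end{enumerate}
A tripos is \textbf{enumerable} if each of its predicates has a code.
\end{definition}

If $(U_n)$ is a code for $\sigma$, then $(a^{-1}U_n)$ is a code for $\sigma(a(x))$. So it is enough to find a code for a generic predicate.

\begin{example}\label{ex:enum}\leavevmode
\begin{enumerate}
\item Localic triposes are enumerable: take $U_n=\{x\mid\varphi(x)=\top\}$.
\item Suppose that there is $E\in\A'$ such that every element of $\A'$ has the form $E\cdot\num n$. Then the tripos of $(\A,\A')$ is enumerable: take $U_n=\{x\mid E\cdot\num n\in\varphi(x)\}$. This applies to $\Kl$, to the Kleene--Vesley tripos, to Scott's graph model with its c.e.\ elements, and to the closed $\lambda$-terms modulo $\beta$-conversion \cite[\S8.1]{Barendregt}.
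\item In the modified realizability tripos \cite{vOmod}, a proposition is a pair of sets $S\subseteq S'\subseteq\N$ of actual and potential realizers, with $0\in S'$. By minimality, $\Nat(n)\vdash(\{n+1\},\{0,n+1\})$. Let $U_n$ be the set of $x$ such that $n$ is an actual realizer of $\varphi(x)$. The predecessor function shows that this is a code.
\item The tripos of $(\mathcal K_2,\mathcal K_2)$ is not enumerable. The predicate $p\mapsto\{p\}$ is true on uncountably many singletons and on no larger set, while a predicate is true on every member of a code for it.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:transfer}
Let $L\dashv R$ be a geometric morphism $P\to Q$. Then $L$ preserves $\Nat$, and if $Q$ is enumerable then so is $P$. If $P$ is a subtripos of $Q$, then its weight is at most that of $Q$.
\end{lemma}

\begin{proof}
Both $L(\Nat_Q)$ and $R(\Nat_P)$ are true at $0$ and closed under successor. Hence $\Nat_P\le L(\Nat_Q)$ and $\Nat_Q\le R(\Nat_P)$, so $L(\Nat_Q)=\Nat_P$. By the adjunction, a code for $R\varphi$ is then a code for $\varphi$. If $L$ is surjective, it sends a base to a base, since it commutes with existential quantifiers.
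\end{proof}

The following proposition is related to Longley's applicative morphism from $\mathcal K_1$ to an arbitrary PCA \cite{Longley}. Enumerability plays the part of computational density \cite{HvO}.

\begin{proposition}\label{prop:eff}
A tripos $P$ is enumerable if and only if there is a geometric morphism $P\to\Kl$.
\end{proposition}

\begin{proof}
One direction follows from Example~\ref{ex:enum}(2) and Lemma~\ref{lem:transfer}. For the other, put $(L\rho)(x)=\exists_{n\in\rho(x)}\Nat(n)$. This map is natural, and by Lemma~\ref{lem:comp} it is monotone and preserves finite meets. Let $(U_k)$ be a code for the predicate $\Nat(n)\to\sigma(a)$ on $\N\times\Sigma$, and put $R_0(a)=\{[k,n]\mid(n,a)\in U_k\}$. Then $LR_0\le\sigma$. If $(L\rho)(x)\vdash\sigma(a(x))$, then $\{(n,a(x))\mid n\in\rho(x)\}$ is contained in some $U_k$, and $n\mapsto[k,n]$ realizes $\rho\le R_0\circ a$. So composition with $R_0$ gives a natural right adjoint.
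\end{proof}

Next we show that enumerability can always be achieved at the price of a filter quotient. For implicative algebras this amounts to replacing the separator by a finitely generated one, cf.\ \cite{Miquel1}.

\begin{proposition}\label{prop:filter}
Every tripos $P$ is a filter quotient of an enumerable tripos $P_0$ whose weight is at most that of $P$. If the fibres of $P$ are Boolean, those of $P_0$ can be taken Boolean.
\end{proposition}

\begin{proof}
Represent a base of least cardinality by a map into $\Sigma$, and let $B$ be its image. There are sets $B_a\subseteq B$ such that $\sigma(a)=\sigma(\bigvee B_a)$ in $P(\Sigma)$. Consider the following finite list of schemes:
\begin{itemize}
\item the axiom schemes of a finite Hilbert calculus for intuitionistic propositional logic, together with excluded middle in the Boolean case;
\item $\bigwedge Z\to z$ and $z\to\bigvee Z$, where $z\in Z$;
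\item $\bigwedge\{a\to z\mid z\in Z\}\to(a\to\bigwedge Z)$ and $\bigwedge\{z\to a\mid z\in Z\}\to(\bigvee Z\to a)$;
\item $a\to\bigvee B_a$ and $\bigvee B_a\to a$.
\end{itemize}
Let $V_0,\dots,V_{m-1}\subseteq\Sigma$ be their sets of values. Using a bijective pairing with $[i,k]\ge i,k$, put
\[
V_{m+2[i,k]}=\{a'\mid (a\to a')\in V_i\text{ for some }a\in V_k\},\qquad
V_{m+2i+1}=\{\textstyle\bigwedge Z\mid Z\subseteq V_i\}.
\]
For $a,a'\colon X\to\Sigma$, write $a\le_0a'$ if $\{a(x)\to a'(x)\mid x\in X\}$ is contained in some $V_n$.

\emph{This defines a tripos.} The functions $X\to\Sigma$ with range inside some $V_n$ include all instances of the propositional axioms, and they are closed under modus ponens. So $\le_0$ is a preorder, and its poset reflection $P_0(X)$ is a Heyting algebra under the pointwise operations. Define
\[
(\forall_ua)(y)=\bigwedge\{a(x)\mid u(x)=y\},\qquad(\exists_ua)(y)=\bigvee\{a(x)\mid u(x)=y\}.
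\]
The second group of schemes gives one direction of each adjunction. The third group and the sets $V_{m+2i+1}$ give the other direction. The Beck--Chevalley condition holds strictly, and $\id_\Sigma$ is a generic predicate. By the last group of schemes, the inclusion $B\to\Sigma$ is a base.

\emph{The tripos $P_0$ is enumerable.} Its generic predicate is true exactly on the subsets of the sets $V_n$. Put $w(n)=\forall_{a\in V_n}a$ in $P_0(\N)$. Each of $w(0),\dots,w(m-1)$ is true. Moreover, uniformly in $i$ and $k$,
\[
w(i)\wedge w(k)\vdash w(m+2[i,k]),\qquad w(i)\vdash w(m+2i+1),
\]
because $\to$ and $\bigwedge$ are the implication and the universal quantifier of $P_0$. From $n$ we can compute which of these $m+2$ cases applies, and also the smaller indices involved. So Lemma~\ref{lem:comp} shows that $\Nat(n)\to w(n)$ satisfies the hypothesis of Lemma~\ref{lem:wf} for the usual order of $\N$. Hence $\Nat(n)\vdash w(n)$, and $(V_n)$ is a code.

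\emph{The tripos $P$ is a filter quotient of $P_0$.} By induction on $n$, the predicate $\sigma$ is true on each $V_n$. So $a\mapsto P_a(\sigma)$ is a surjection $P_0\to P$ which preserves all the structure. Let $F\subseteq P_0(1)$ be the filter of the elements sent to $\top$. If $\sigma(a(x))\vdash\sigma(a'(x))$, then $d=\bigwedge\{a(x)\to a'(x)\mid x\in X\}$ belongs to $F$, and $d\wedge a\le_0a'$. The converse is clear. Thus $P\cong P_0/F$.
\end{proof}

\section{A universal tripos}

\subsection{Separating families}

We isolate the two properties of a pair $(\A,\A')$ on which the embedding relies.

\begin{definition}[numbering]
A \textbf{numbering} of $\A'$ is a partial surjection $\nu$ from $\N$ onto $\A'$ such that:
\begin{enumerate}
\item some partial computable function sends $(e,e')$ to a $\nu$-index of $\nu(e)\cdot\nu(e')$, whenever this is defined;
\item some partial computable function sends $e$ to $n$, whenever $\nu(e)=\num n$.
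\end{enumerate}
\end{definition}

By the first condition, an index of $\num n$ can be computed from $n$. Likewise, for a fixed $t\in\A'$, an index of $t\cdot\nu(e_1)\cdots\nu(e_r)$ can be computed from $e_1,\dots,e_r$.

\begin{definition}[separating family]
Let $(D_b)_{b\in B}$ be a family of subsets of $\A$. For a finite list $\vec b=(b_0,\dots,b_{n-1})$ in $B$, possibly empty, put
\[
D(\vec b)=\bigcup_{i<n}\{\num i\}\otimes D_{b_i}.
\]
The family is \textbf{separating}, with respect to a numbering $\nu$, if there is a partial computable function $h$ with the following property. Whenever $\nu(d)$ maps $D_b$ into $D(\vec b)$, the value $h(d)$ is defined, $h(d)<n$ and $b_{h(d)}=b$.
\end{definition}

Notice that $h$ sees neither $b$ nor $\vec b$. A subfamily of a separating family is separating.

The next lemma combines two classical ideas about the Medvedev lattice. One is the use of a Turing antichain to obtain $2^{\cont}$ degrees \cite{Platek}. The other is the use of mass problems that look the same in every open set to obtain meet-irreducible degrees, see \cite{Sorbi}.

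\begin{lemma}\label{lem:K2}
The pair $(\mathcal K_2,\mathcal K_2^{rec})$ has a numbering and a separating family of cardinality $2^{\cont}$.
\end{lemma}

\begin{proof}
Let $\nu(e)$ be the $e$-th partial computable function, when it is total. Application in $\mathcal K_2$ is a Turing functional of its two arguments, and some element of $\mathcal K_2^{rec}$ sends each $\num n$ to the constant sequence with value $n$. So $\nu$ is a numbering.

Fix pairwise Turing incomparable sequences $r_{\alpha,i}$, for $\alpha<\cont$ and $i<2$. For each function $b\colon\cont\to2$ put
\[
D_b=\{q\in\N^\N\mid q\equiv_T r_{\alpha,b(\alpha)}\text{ for some }\alpha<\cont\}.
\]
Every finite string has an extension in $D_b$. Moreover:
\begin{quote}
$(*)$ if $b\ne b'$, then every finite string has an extension in $D_b$ which computes no element of $D_{b'}$.
\end{quote}
Indeed, choose $\alpha$ with $b(\alpha)\ne b'(\alpha)$ and append $r_{\alpha,b(\alpha)}$ to the string.

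From $d$ we obtain effectively an oracle machine $M_d$ which, with oracle $q$, halts with output $i$ whenever $\mathsf p_1\cdot(\nu(d)\cdot q)=\num i$. To compute $h(d)$, search for a finite string $\tau$ such that $M_d$ halts using only the oracle $\tau$, and return its output.

Suppose that $\nu(d)$ maps $D_b$ into $D(\vec b)$. Then $M_d$ halts on each element of $D_b$, so the search finds some $\tau$. Let $q\in D_b$ extend $\tau$. We have $\nu(d)\cdot q=\pair{\num i,q'}$ with $i<n$ and $q'\in D_{b_i}$, and necessarily $i=h(d)$. Thus $h(d)<n$, and every extension of $\tau$ in $D_b$ computes an element of $D_{b_{h(d)}}$. By $(*)$, $b_{h(d)}=b$.
\end{proof}

\begin{lemma}\label{lem:lambda}
For every set $B$, some pair $(\A,\A')$ has a numbering and a separating family indexed by $B$.
\end{lemma}

\begin{proof}
Let $\A$ consist of the closed $\lambda$-terms with constants $\mathsf c_b$, for $b\in B$, modulo $\beta$-conversion. Let $\A'$ consist of the classes of the terms without constants. G\"odel numbers give a numbering, since convertibility is computably enumerable and distinct numerals are not convertible. Put $D_b=\{\mathsf c_b\}$.

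Suppose that $t$ has no constants and $t\,\mathsf c_b=\pair{\num i,\mathsf c_{b_i}}$. By the Church--Rosser theorem $\mathsf p_2(t\,\mathsf c_b)$ reduces to $\mathsf c_{b_i}$. Reduction creates no constants, so $b_i=b$. Moreover, $i$ is the unique number such that $\mathsf p_1(t\,x)=\num i$ for a variable $x$. It can therefore be found by a search which depends only on $t$.
\end{proof}

\subsection{The embedding}

Fix a pair $(\A,\A')$ with a numbering $\nu$ and a separating family $(D_b)_{b\in B}$. Fix also a tripos $P$ with a base $\beta\in P(B)$.

We want to interpret the problem ``produce an element of $D_b$'' as the predicate $\beta(b)$. A finite meet of such problems has the solution set $D(\vec b)$. We shall declare an instance true to the extent that there are a true finite meet of this kind and a reduction of it to the instance. For a list $\vec b$ of length $n$, put
\[
\beta^*(\vec b)=\forall_{i<n}\bigl(\Nat(i)\to\beta(b_i)\bigr).
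\]
This is a predicate on the set of all finite lists.

\begin{definition}[certificate]
A \textbf{certificate} for an instance $(p,S)$ is a pair $(c,\vec b)$ with $c=[n,e,d]$, where $n$ is the length of $\vec b$, $\nu(e)=p$, and $\nu(d)$ maps $S$ into $D(\vec b)$. Let $C(p,S)$ be the set of certificates for $(p,S)$. We define
\[
\Lambda(p,S)=\exists_{(c,\vec b)\in C(p,S)}\bigl(\Nat(c)\wedge\beta^*(\vec b)\bigr),\qquad
(Lf)(x)=\exists_{(p,S)\in f(x)}\Lambda(p,S).
\]
\end{definition}

\begin{proposition}\label{prop:lex}
The maps $L\colon\W[\A,\A'](X)\to P(X)$ are well defined and natural in $X$. They preserve finite meets and existential quantifiers.
\end{proposition}

\begin{proof}
Let $f\le g$ via $\ell_1,\ell_2$. For $x\in X$ and $(p,S)\in f(x)$ choose $(\ell_1\cdot p,T)\in g(x)$ as in the definition of the order. Let $(c,\vec b)$ be a certificate for $(p,S)$, with $c=[n,e,d]$. From $c$ we can compute indices $e'$ and $d'$ of
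\[
\ell_1\cdot\nu(e)\qquad\text{and}\qquad\lambda q.\,\nu(d)\cdot(\ell_2\cdot\pair{\nu(e),q}).
\]
With $c'=[n,e',d']$, the pair $(c',\vec b)$ is a certificate for $(\ell_1\cdot p,T)$. By Lemma~\ref{lem:comp} we have $\Nat(c)\vdash\Nat(c')$. Hence $Lf\le Lg$, so $L$ is well defined and monotone. It is natural by Beck--Chevalley. It preserves existential quantifiers because these are unions in $\W[\A,\A']$.

The instance $(\num0,\emptyset)$ has a certificate $(c,\vec b)$ with $\vec b$ empty. For this fixed pair, $\Nat(c)$ and $\beta^*(\vec b)$ are true. So $L\top=\top$.

It remains to prove $Lf\wedge Lg\le L(f\wedge g)$. Let $(c,\vec b)$ and $(c',\vec b')$ be certificates for $(p,S)$ and $(p',S')$, with $c=[n,e,d]$ and $c'=[n',e',d']$. Write $\vec b\vec b'$ for the concatenation. We map $S\oplus S'$ into $D(\vec b\vec b')$ as follows. On the first summand we apply $\nu(d)$. On the second we apply $\nu(d')$ and add $n$ to the tag of the result. An index of this map and an index of $\pair{p,p'}$ can be computed from $c$ and $c'$. So there is a certificate $(c'',\vec b\vec b')$ for $(\pair{p,p'},S\oplus S')$ such that $\Nat(c,c')\vdash\Nat(c'')$.

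Finally, $\Nat(c)\vdash\Nat(n)$, and
\[
\Nat(n)\wedge\beta^*(\vec b)\wedge\beta^*(\vec b')\vdash\beta^*(\vec b\vec b').
\]
Indeed, given $i<n+n'$ with $\Nat(i)$, Lemma~\ref{lem:comp} allows us to distinguish the cases $i<n$ and $i\ge n$, and in the second case it gives $\Nat(i-n)$. The required inequality follows by Frobenius reciprocity.
\end{proof}

\begin{proposition}\label{prop:onto}
We have $\Lambda(\num0,D_b)=\beta(b)$ in $P(B)$. Consequently, every map $L$ is surjective.
\end{proposition}

\begin{proof}
Let $e_0$ and $d_0$ be indices of $\num0$ and of $\lambda q.\pair{\num0,q}$. Then $([1,e_0,d_0],(b))$ is a certificate for $(\num0,D_b)$, and its first component does not depend on $b$. So $\beta(b)\vdash\Lambda(\num0,D_b)$.

Conversely, we work over the set of all triples $(b,c,\vec b)$ such that $(c,\vec b)$ is a certificate for $(\num0,D_b)$. Write $c=[n,e,d]$. Since the family is separating, $h(d)$ is defined on this set and $b_{h(d)}=b$. By Lemma~\ref{lem:comp},
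\[
\Nat(c)\wedge\beta^*(\vec b)\ \vdash\ \Nat(h(d))\wedge\bigl(\Nat(h(d))\to\beta(b_{h(d)})\bigr)\ \vdash\ \beta(b).
\]
Hence $\Lambda(\num0,D_b)\vdash\beta(b)$.

Every $\varphi\in P(X)$ has the form $\exists_{b\in B_x}\beta(b)$. It is therefore equal to $Lf$, where $f(x)=\{(\num0,D_b)\mid b\in B_x\}$.
\end{proof}

\begin{proposition}\label{prop:adjoint}
If $P$ is enumerable, then $L$ has a natural right adjoint.
\end{proposition}

\begin{proof}
Let $(U_k)$ be a code for the predicate $\Lambda(p,S)\to\sigma(a)$ on $\A\times\wp(\A)\times\Sigma$. For $a\in\Sigma$ put
\[
R_0(a)=\{(\pair{\num k,p},S)\mid k\in\N,\ (p,S,a)\in U_k\}.
\]
We claim that, for all $f$ and all $a\colon X\to\Sigma$,
\[
Lf\le P_a(\sigma)\quad\Longleftrightarrow\quad f\le R_0\circ a.
\]
Then $P_a(\sigma)\mapsto R_0\circ a$ is a well-defined right adjoint, and it is clearly natural.

Suppose that $Lf\le P_a(\sigma)$. Then the coded predicate is true on the set
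\[
\{(p,S,a(x))\mid x\in X,\ (p,S)\in f(x)\}.
\]
So this set is contained in some $U_k$. Hence $f\le R_0\circ a$ via $\ell_1=\lambda p.\pair{\num k,p}$ and $\ell_2=\mathsf p_2$.

For the converse it is enough to prove $LR_0\le\sigma$, because $L$ is monotone and natural. Let $(p,S,a)\in U_k$, and let $(c,\vec b)$ be a certificate for $(\pair{\num k,p},S)$, with $c=[n,e,d]$. From $e$ we can compute an index $e'$ of $p$ and an index of $\num k$, and hence $k$ itself. The pair $([n,e',d],\vec b)$ is a certificate for $(p,S)$. By Lemma~\ref{lem:comp} and the first property of a code,
\[
\Nat(c)\wedge\beta^*(\vec b)\ \vdash\ \Nat(k)\wedge\Lambda(p,S)\ \vdash\ \sigma(a),
\]
uniformly in all these data. This gives $LR_0\le\sigma$.
\end{proof}

\begin{theorem}\label{thm:embedding}
Suppose that $(\A,\A')$ has a numbering and a separating family of cardinality $\kappa$. Then every enumerable tripos of weight at most $\kappa$ is a subtripos of $\W[\A,\A']$.
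\end{theorem}

\begin{proof}
Pass to a subfamily indexed by a base, and combine Propositions~\ref{prop:lex}, \ref{prop:onto} and~\ref{prop:adjoint}.
\end{proof}

For Weihrauch reducibility on Baire space the converse holds too.

\begin{theorem}\label{thm:tripos}
Let $P$ be a tripos.
\begin{enumerate}
\item $P$ is a subtripos of $\W$ if and only if it is enumerable and has weight at most $2^{\cont}$.
\item $P$ is a filter quotient of a subtripos of $\W$ if and only if it has weight at most $2^{\cont}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem~\ref{thm:embedding}, Lemma~\ref{lem:K2} and Proposition~\ref{prop:filter}.

For necessity, note that a filter quotient does not increase the weight. By Lemma~\ref{lem:transfer} it is then enough to consider $\W$ itself. The predicate $(p,S)\mapsto\{(p,S)\}$ is a base, and there are $2^{\cont}$ instances.

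A predicate $f\in\W(X)$ is true on $T$ exactly when there is a computable $p$ such that $(p,\emptyset)\in f(x)$ for all $x\in T$. Put $U_n=\{x\mid(\nu(n),\emptyset)\in f(x)\}$, with $\nu$ as in Lemma~\ref{lem:K2} and $U_n=\emptyset$ if $\nu(n)$ is undefined. By minimality, $\Nat(n)\vdash\{(\num n,\emptyset)\}$. Some $E\in\mathcal K_2^{rec}$ satisfies $E\cdot\num n=\nu(n)$ for all $n\in\dom(\nu)$, and it witnesses $\{(\num n,\emptyset)\}\vdash f(x)$ for $x\in U_n$. So $(U_n)$ is a code for $f$.
\end{proof}

One may wonder whether the solution sets are needed, or whether realizability over Baire space is already universal. It is not, even for enumerable triposes of countable weight such as that of the closed $\lambda$-terms.

\begin{proposition}\label{prop:KV}
Let $\A$ be a total combinatory algebra with more than one element, and let $\A'$ be an elementary sub-PCA. The relative realizability tripos $P$ of $(\A,\A')$ is not a filter quotient of a subtripos of the Kleene--Vesley tripos.
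\end{proposition}

\begin{proof}
Otherwise there is a natural surjection $L$ from the Kleene--Vesley tripos onto $P$ which preserves finite meets, existential quantifiers and $\Nat$. Let $m\colon\N^\N\to\wp(\A)$ represent the image of $p\mapsto\{p\}$. Then $m$ is a base of $P$. So there are sets $Z_a\subseteq\N^\N$ such that $a\mapsto\{a\}$ and $a\mapsto\bigcup_{p\in Z_a}m(p)$ are equal in $P(\A)$. Thus there are $r,s\in\A'$ and sequences $p_a\in Z_a$ such that $r\cdot a\in m(p_a)$, and $s$ sends every element of $m(p_a)$ to $a$.

In the Kleene--Vesley tripos we have $\{p\}\wedge\Nat(n)\vdash\Nat(p(n))$. Applying $L$, we see that for each $n$ the map $a\mapsto\num{p_a(n)}$ is represented by an element of $\A$. This map is constant, by Scott's fixed point argument. Indeed, suppose that $p_{a_0}(n)\ne p_{a_1}(n)$. Consider the map which sends $a$ to $a_1$ if $p_a(n)=p_{a_0}(n)$, and to $a_0$ otherwise. It is representable and has no fixed point, which is impossible in a total combinatory algebra.

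So $p_a$ does not depend on $a$. Then $s\cdot(r\cdot a')=a$ for all $a,a'\in\A$, a contradiction.
\end{proof}

\section{A universal topos}

We can now describe the subtoposes of $\EW$. Let $H$ be an internal frame of $\Eff$. A \emph{base} of $H$ is an arrow $B\to H$ such that, internally, every element of $H$ is the join of the elements of the image below it. We write $\sh_{\Eff}(H)$ for the topos of internal sheaves on $H$. The toposes which are localic over $\Eff$ are exactly those of this form \cite[C1]{Elephant}.

\begin{theorem}\label{thm:main}
For a topos $\mathcal E$ the following are equivalent:
\begin{enumerate}
\item $\mathcal E\simeq\sh_j(\EW)$ for a Lawvere--Tierney topology $j$ on $\EW$;
\item $\mathcal E\simeq\TT_P$ for an enumerable tripos $P$ of weight at most $2^{\cont}$;
\item $\mathcal E\simeq\sh_{\Eff}(H)$ for an internal frame $H$ of $\Eff$ which has a base indexed by an assembly with at most $2^{\cont}$ elements.
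\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) follows from Theorem~\ref{thm:tripos}(1) and Theorem~\ref{thm:standard}(3).

For the rest, we make two observations about $\gamma\colon\sh_{\Eff}(H)\to\Eff$. First, $\Sub(\gamma^*\nabla X)$ is the set of arrows $\nabla X\to H$, and existential quantifiers are computed by internal joins. Second, $H$ is injective, being a complete lattice. Since it is a subquotient of some $\nabla\Sigma$, there is an epimorphism $\sigma\colon\nabla\Sigma\to H$.

Assume (2). By Proposition~\ref{prop:eff} and Theorem~\ref{thm:standard} there is $\gamma\colon\TT_P\to\Eff$ with $\gamma^*\nabla\cong\Delta_P$. Every object is a subquotient of a constant one, so $\gamma$ is localic and $\TT_P\simeq\sh_{\Eff}(H)$ for some $H$. A base of $P$ is an arrow $\beta\colon\nabla B\to H$. The epimorphism $\sigma$ is, internally and pointwise, a join of values of $\beta$. So $\beta$ is a base of $H$.

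Assume (3), and put $P=\Sub(\gamma^*\nabla-)$. Every object of $\mathcal E$ is a subquotient of some $\gamma^*Y$, hence of some $\gamma^*\nabla X$. So $\mathcal E\simeq\TT_P$ by Theorem~\ref{thm:standard}(2). The objects $\nabla X$ are projective in $\Eff$, and $\nabla$ is full \cite[Ch.~3]{vO}. Hence $\sigma$ is a generic predicate and $P$ is a tripos; this is a case of Pitts' iteration theorem. The frame map $\Omega\to H$ and its right adjoint give a geometric morphism $L\dashv R$ from $P$ to $\Kl$. So $P$ is enumerable.

An assembly with underlying set $B$ is a subobject of $\nabla B$. By injectivity, the given base extends to a base $\beta\colon\nabla B\to H$. For $\varphi\colon\nabla X\to H$, let $\rho\in\Kl(X\times B)$ be the relation $\beta(b)\le\varphi(x)$. Since $L$ preserves existential quantifiers and $\Nat$,
\[
\varphi(x)=\exists_{b\in B}\bigl((L\rho)(x,b)\wedge\beta(b)\bigr)=\exists_{b\in B}\exists_{n\in\rho(x,b)}\bigl(\Nat(n)\wedge\beta(b)\bigr).
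\]
Thus $\Nat(n)\wedge\beta(b)$ is a base of $P$ indexed by $\N\times B$.
\end{proof}

\begin{example}
By Example~\ref{ex:enum}, the following are all subtoposes of $\EW$: the effective topos, the modified realizability topos, the realizability topos of the closed $\lambda$-terms, the relative realizability topos of the graph model, and the topos of sheaves on any locale with a base of cardinality at most $2^{\cont}$. So is the Kleene--Vesley topos, which is the case found in \cite{MT} by a different embedding.
\end{example}

\begin{corollary}\label{cor:all}
The topos of every tripos of weight at most $2^{\cont}$ is a filter quotient of a subtopos of $\EW$. The topos of an arbitrary tripos is a filter quotient of a subtopos of $\EW[\A,\A']$ for some pair $(\A,\A')$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:tripos}(2). For the second, use Proposition~\ref{prop:filter}, Lemma~\ref{lem:lambda} and Theorem~\ref{thm:embedding}.
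\end{proof}

Boolean subtoposes are always given by a relative double negation, see \cite[A4.5]{Elephant}. In our case this means that they are given by degrees. For $d\in\W(1)$, let $j_d$ be the topology $p\mapsto((p\to d)\to d)$ on $\EW$.

\begin{corollary}\label{cor:boolean}
Let $P$ be a tripos of weight at most $2^{\cont}$ with Boolean fibres. There is an extended Weihrauch degree $d$ such that $\TT_P$ is a filter quotient of $\sh_{j_d}(\EW)$. If $P$ is enumerable, then $d$ can be chosen with $\TT_P\simeq\sh_{j_d}(\EW)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:filter} we may assume that $P$ is enumerable. Let $L\dashv R$ exhibit it as a subtripos of $\W$, and put $d=R\bot$. Since $L$ preserves meets, $f\to d=R(\neg Lf)$ for every $f$. Using this twice, together with $LR=\id$, we get $(f\to d)\to d=R(\neg\neg Lf)=RLf$.
\end{proof}

Thus the topos of every forcing notion of size at most $2^{\cont}$ is obtained from one extended Weihrauch degree. Up to a filter quotient, the same holds for the classical realizability toposes of Example~\ref{ex:weights}.

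\section{The logic of the subtoposes}

\subsection{Higher-order arithmetic}

Filter quotients are logical functors. So, for the purpose of showing that a sentence is unprovable, the subtoposes of $\EW$ can replace all the triposes within our bound. In fact one subtopos is enough.

\begin{corollary}
There is a topology $j$ on $\EW$ such that, for every sentence of higher-order arithmetic, the following are equivalent:
\begin{enumerate}
\item it holds in $\TT_P$ for every tripos $P$ of weight at most $2^{\cont}$;
\item it holds in every subtopos of $\EW$;
\item it holds in $\sh_j(\EW)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, (1) implies (2), and (2) implies (3) for any $j$. For each of the countably many sentences for which (1) fails, choose a tripos $P_n$ witnessing this, with a base $\beta_n\in P_n(B_n)$ where $|B_n|\le2^{\cont}$.

The fibrewise product $Q=\prod_nP_n$ is a tripos, with a generic predicate on $\prod_n\Sigma_n$. It has a base on the disjoint union $B$ of the sets $B_n$, whose $n$-th component is the existential quantification of $\beta_n$ along $B_n\to B$. Each $P_n$ is a filter quotient of $Q$. By Corollary~\ref{cor:all}, $\TT_Q$ is a filter quotient of some $\sh_j(\EW)$. A sentence which holds in this subtopos holds in every $\TT_{P_n}$, so it satisfies (1).
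\end{proof}

\subsection{First-order arithmetic}

For first-order sentences the common theory can be axiomatized, and the cardinal bound disappears. We use the language of arithmetic with symbols for the primitive recursive functions, and we write $\Sen$ for its set of sentences. Consider the following rules for sequents $\varphi\rhd\psi$ between sentences, where $\varphi(n)$ denotes the substitution of a numeral:
\begin{enumerate}
\item[(a)] the usual finitely many rules which make $\rhd$ a Heyting preorder for $\top,\bot,\wedge,\vee,\to$;
\item[(b)] $\top\rhd\varphi$ for true atomic $\varphi$, and $\varphi\rhd\bot$ for false atomic $\varphi$;
\item[(c)] $\forall x\,\varphi\rhd\varphi(n)$ and $\varphi(n)\rhd\exists x\,\varphi$;
\item[(d)] from $\psi\rhd\varphi(n)$ for all $n$, infer $\psi\rhd\forall x\,\varphi$; from $\varphi(n)\rhd\psi$ for all $n$, infer $\exists x\,\varphi\rhd\psi$.
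\end{enumerate}

\begin{definition}[recursive $\omega$-proof]
The \textbf{recursive $\omega$-proofs} are numbers, defined inductively. Such a number codes a rule and its conclusion, together with the following data: in case (a), proofs of the premises; in case (c), the number $n$; in case (d), an index of a total computable function whose $n$-th value is a proof of the $n$-th premise. We write $\HArec$ for the set of sentences $\varphi$ such that $\top\rhd\varphi$ has a recursive $\omega$-proof.
\end{definition}

This is a presentation of Heyting arithmetic with the recursive $\omega$-rule. The completeness half of the next theorem is close in spirit to the algebraic argument by which Friedman and Scedrov \cite{FS} extract recursive $\omega$-proofs from proofs in intuitionistic set theory.

\begin{theorem}\label{thm:omega}
For an arithmetical sentence $\varphi$ the following are equivalent:
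\begin{enumerate}
\item $\varphi\in\HArec$;
\item $\varphi$ holds in $\TT_P$ for every tripos $P$ over $\Set$;
\item $\varphi$ holds in every subtopos of $\EW$.
\end{enumerate}
Moreover, there is a subtopos of $\EW$ whose first-order arithmetic is exactly $\HArec$.
\end{theorem}

\begin{proof}
We first prove that (1) implies (2). Choose $a\colon\N\to\Sigma$ with $\Nat=P_a(\sigma)$, and define $v\colon\Sen\to\Sigma$ by recursion. Atomic sentences are sent to $\top$ or $\bot$ according to their truth. The connectives are interpreted by the operations of $\Sigma$, and
\[
v(\forall x\,\varphi)=\bigwedge\{a(n)\to v(\varphi(n))\mid n\in\N\},\qquad
v(\exists x\,\varphi)=\bigvee\{a(n)\wedge v(\varphi(n))\mid n\in\N\}.
\]
Put $\val\varphi=\sigma(v(\varphi))$, a predicate on $\Sen$. Each of Tarski's clauses, with quantifiers relativized to $\Nat$, holds uniformly on the set of sentences of the corresponding shape. For a fixed formula $\varphi(\vec x)$, the interpretation in $\TT_P$ is $\Nat(\vec n)\wedge\val{\varphi(\vec n)}$. This follows by induction on $\varphi$, with Lemma~\ref{lem:comp} for the atomic case.

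Order the set of recursive $\omega$-proofs by the well-founded relation ``is an immediate subproof of''. If $d$ has conclusion $\varphi_d\rhd\psi_d$, put
\[
\theta(d)=\Nat(d)\to(\val{\varphi_d}\to\val{\psi_d}).
\]
We check the hypothesis of Lemma~\ref{lem:wf}. Assume $\Nat(d)$, and assume $\theta$ at all immediate subproofs of $d$. By Lemma~\ref{lem:comp}(2) we may distinguish cases according to the last rule.
\begin{itemize}
\item In case (a) the subproofs are computable from $d$, so they satisfy $\Nat$. Hence the premises hold, and the conclusion follows by propositional logic.
\item Case (b) is immediate.
\item In case (c) the number $n$ is computable from $d$. So $\Nat(n)$ holds, and the clause for the quantifier applies.
\item In case (d) the $n$-th subproof $d_n$ is a partial computable function of $d$ and $n$. So $\Nat(n)$ entails $\Nat(d_n)$, and hence the $n$-th premise, uniformly in $n$. The conclusion follows from the clause for the quantifier.
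\end{itemize}
Thus $\theta=\top$. Since $\Nat(d)$ is true for each fixed $d$, every sentence of $\HArec$ holds in $\TT_P$.

By Theorem~\ref{thm:main}, (2) implies (3). It remains to find a subtopos of $\EW$ in which only sentences of $\HArec$ hold. We argue inside $\Eff$, regarding $\Sen$ as a decidable subset of the natural numbers object. Let $\preceq$ be the least relation on $\Sen$ closed under (a)--(d). It is a Heyting preorder in which $\forall x\,\varphi$ and $\exists x\,\varphi$ are the meet and the join of the sentences $\varphi(n)$.

Let $H$ be its MacNeille completion, that is, the set of all intersections of principal downsets $\down\psi$. For a downset $J$ and $I\in H$, their implication in the frame of downsets is
\[
\bigcap\{\down(\varphi\to\psi)\mid\varphi\in J,\ I\subseteq\down\psi\},
\]
and this belongs to $H$. So $H$ is a frame. The map $\down\colon\Sen\to H$ preserves implication and all existing meets and joins, it reflects the order, and it is a base. These facts are constructive, so they hold in $\Eff$. By Theorem~\ref{thm:main}, $\sh_{\Eff}(H)$ is a subtopos of $\EW$.

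The natural numbers object of $\sh_{\Eff}(H)$ is the inverse image of that of $\Eff$. Hence number quantifiers are interpreted by internal meets and joins in $H$. By induction on a formula $\varphi(\vec x)$, its interpretation is the map $\vec n\mapsto\down\varphi(\vec n)$. So a sentence $\varphi$ holds in $\sh_{\Eff}(H)$ exactly when $\top\preceq\varphi$ holds in $\Eff$.

Finally, consider the relation on $\Sen$ whose realizers at $(\varphi,\psi)$ are the recursive $\omega$-proofs of $\varphi\rhd\psi$. In $\Eff$ it is closed under all the rules. For (d), this is because a realizer of the universally quantified premise yields an index of the required kind. So this relation contains $\preceq$. If $\top\preceq\varphi$ holds in $\Eff$, then $\top\rhd\varphi$ has a recursive $\omega$-proof.
\end{proof}

We deduce a list of all the arithmetics that a tripos can have.

\begin{corollary}
A set of arithmetical sentences is the first-order arithmetic of some $\TT_P$ if and only if it contains $\HArec$ and is closed under modus ponens. All these theories occur in filter quotients of one subtopos of $\EW$.
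\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:omega}. Conversely, let $\Gamma$ be such a set; it is closed under conjunction. Take the subtopos whose arithmetic is $\HArec$, and form its quotient by the filter generated by the truth values of the members of $\Gamma$. This is again the topos of a tripos. A sentence $\varphi$ holds in it exactly when $(\psi\to\varphi)\in\HArec$ for some $\psi\in\Gamma$, that is, when $\varphi\in\Gamma$.
\end{proof}

\section*{Conclusions and future work}

We have characterized the subtoposes of the topos of extended Weihrauch degrees. Up to filter quotients they exhaust the toposes of triposes of weight at most $2^{\cont}$, and at the level of triposes neither the bound nor the filter quotients can be removed. Their common first-order arithmetic is Heyting arithmetic with the recursive $\omega$-rule.

Some questions remain open. Separating families give a sufficient condition for $\W[\A,\A']$ to be universal, and we do not know an exact one. Proposition~\ref{prop:KV} is a statement about triposes, and it does not exclude embeddings into the Kleene--Vesley topos which move the constant objects. It would also be interesting to identify the Boolean toposes $\sh_{j_d}(\EW)$ for the familiar degrees $d$ of computable analysis.

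\begin{thebibliography}{99}\small

\bibitem{ASM} J.~Abou Samra and D.~A. Madore. An order-reversing embedding of Turing degrees into Arthur--Nimue--Merlin degrees. arXiv:2603.19946, 2026.

\bibitem{Barendregt} H.~P. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland, revised edition, 1984.

\bibitem{Bauer} A.~Bauer. Instance reducibility and Weihrauch degrees. \emph{Log. Methods Comput. Sci.}, 18(3), 2022.

\bibitem{vdB} B.~van den Berg. The Herbrand topos. \emph{Math. Proc. Cambridge Philos. Soc.}, 155, 2013.

\bibitem{FS} H.~Friedman and A.~Scedrov. Arithmetic transfinite induction and recursive well-orderings. \emph{Adv. Math.}, 56, 1985.

\bibitem{Hofstra} P.~Hofstra. All realizability is relative. \emph{Math. Proc. Cambridge Philos. Soc.}, 141, 2006.

\bibitem{HvO} P.~Hofstra and J.~van Oosten. Ordered partial combinatory algebras. \emph{Math. Proc. Cambridge Philos. Soc.}, 134, 2003.

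\bibitem{Hyland} J.~M.~E. Hyland. The effective topos. In \emph{The L.E.J. Brouwer Centenary Symposium}, pages 165--216. North-Holland, 1982.

\bibitem{HJP} J.~M.~E. Hyland, P.~T. Johnstone and A.~M. Pitts. Tripos theory. \emph{Math. Proc. Cambridge Philos. Soc.}, 88, 1980.

\bibitem{Elephant} P.~T. Johnstone. \emph{Sketches of an Elephant}. Oxford University Press, 2002.

\bibitem{KKKN} A.~Kajikawa, M.~Kaku, T.~Kihara and S.~Nakata. Modified realizability subtoposes and total Weihrauch reducibility. arXiv:2608.02133, 2026.

\bibitem{Kihara1} T.~Kihara. Lawvere--Tierney topologies for computability theorists. arXiv:2106.03061, 2021.

\bibitem{Kihara2} T.~Kihara. Rethinking the notion of oracle. arXiv:2202.00188, 2022.

\bibitem{Krivine} J.-L. Krivine. Realizability algebras II: new models of ZF + DC. \emph{Log. Methods Comput. Sci.}, 8(1), 2012.

\bibitem{LvO} S.~Lee and J.~van Oosten. Basic subtoposes of the effective topos. \emph{Ann. Pure Appl. Logic}, 164(9):866--883, 2013.

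\bibitem{Longley} J.~Longley. \emph{Realizability Toposes and Language Semantics}. PhD thesis, University of Edinburgh, 1995.

\bibitem{MM} S.~Mac Lane and I.~Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer, 1992.

\bibitem{MT} S.~Maschio and D.~Trotta. A topos for extended Weihrauch degrees. arXiv:2505.08697, 2025.

\bibitem{Miquel1} A.~Miquel. Implicative algebras: a new foundation for realizability and forcing. \emph{Math. Structures Comput. Sci.}, 30, 2020.

\bibitem{Miquel2} A.~Miquel. Implicative algebras II: completeness w.r.t.\ Set-based triposes. arXiv:2011.09085, 2020.

\bibitem{vOmod} J.~van Oosten. The modified realizability topos. \emph{J. Pure Appl. Algebra}, 116:273--289, 1997.

\bibitem{vO} J.~van Oosten. \emph{Realizability: An Introduction to its Categorical Side}. Elsevier, 2008.

\bibitem{vOZ} J.~van Oosten and T.~Zou. Classical and relative realizability. \emph{Theory Appl. Categ.}, 31, 2016.

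\bibitem{Pitts} A.~M. Pitts. Tripos theory in retrospect. \emph{Math. Structures Comput. Sci.}, 12, 2002.

\bibitem{Platek} R.~A. Platek. A note on the cardinality of the Medvedev lattice. \emph{Proc. Amer. Math. Soc.}, 25, 1970.

\bibitem{Sorbi} A.~Sorbi. The Medvedev lattice of degrees of difficulty. In \emph{Computability, Enumerability, Unsolvability}. Cambridge University Press, 1996.

\bibitem{Streicher} T.~Streicher. Krivine's classical realisability from a categorical perspective. \emph{Math. Structures Comput. Sci.}, 23, 2013.

\end{thebibliography}

\end{document}
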